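# The compactly supported index of a Lie groupoid: when no quotient is needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Rouse constructed an index homomorphism from $K^0(A^*G)$ to an inverse limit of homotopy quotients of the groups $K_0(C_c^k(G))$. We show that it always lifts to $K_0(C_c^\infty(G))$ itself. For Hausdorff groupoids and for foliation groupoids we then determine when the actual index in $K_0(C_c^\infty(G))$ depends only on the symbol class. This holds for $G$ and all its open subgroupoids if and only if every isotropy group has compact identity component. In particular it holds for every foliation, and the Connes–Skandalis index theorem is true in $K_0(C_c^\infty(G\times\mathbb R^{2m}))$, with no quotient.

## 1. Introduction

Let $G\rightrightarrows M$ be a Lie groupoid whose Lie algebroid $A$ has rank $n$. Manifolds are second countable and have no boundary. The space $M$ and the source fibres are Hausdorff, but $G$ need not be.

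Write $J(G)=C_c^\infty(G)$ for the convolution algebra. In the non-Hausdorff case it is, as usual, the span of the test functions on Hausdorff open sets. An elliptic operator $P$ on $G$ has a symbol class $[\sigma(P)]\in K^0(A^*)$ and an index $\operatorname{ind}P$ in the algebraic $K$-group $K_0(J(G))$.

### Known results

* The image of $\operatorname{ind}P$ in $K_0(C_r^*(G))$ depends only on $[\sigma(P)]$ [Co1, MP]. For proper groupoids so does $\operatorname{ind}P$ itself, because $J(G)$ is then stable under holomorphic calculus. For Galois coverings, an uncompleted index is classical [CM].
* For the group $G=\mathbb R$, Connes showed that the index of a nonzero constant coefficient differential operator determines the operator up to a scalar [Co2, II.10.γ]. So $\operatorname{ind}P$ is not determined by $[\sigma(P)]$ in general.
* Carrillo Rouse [CR1, Theorems 1 and 5.4] proved that the image of $\operatorname{ind}P$ in
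$$K_0^F(G)=\varprojlim_k\ K_0(C_c^k(G))/\text{homotopy}$$
equals $\operatorname{ind}_a^F[\sigma(P)]$ for a homomorphism $\operatorname{ind}_a^F$. For foliations he proved the longitudinal index theorem of [CS] in $K_0^F(G\times\mathbb R^{2m})$. He deduced that pairings with bounded cyclic cocycles depend only on the symbol class (see also [CR2]).
* Other approaches also change the target. Pflaum, Posthuma and Tang [PPT] use a localized $K$-theory defined by homotopy classes of projections. Cuntz and Thom [CT] obtain smooth homotopy invariance of $K_0$ after tensoring with a Schatten ideal. Perrot [Pe] computes pairings of algebraic indices with continuous cyclic cocycles.

To my knowledge, it was not known whether the quotient is needed even for foliation groupoids, and no criterion for its necessity was available.

### New results

Define the **defect group**
$$\operatorname{Def}(G)=\Big\{\sum_i n_i\operatorname{ind}P_i\ :\ n_i\in\mathbb Z,\ \sum_i n_i[\sigma(P_i)]=0\Big\}\subset K_0(J(G)).$$
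Every element of $K^0(A^*)$ is a symbol class. Hence $K_0(J(G))/\operatorname{Def}(G)$ is the finest quotient in which the index becomes a homomorphism on $K^0(A^*)$.

For a manifold $Y$, let $G\times Y\rightrightarrows M\times Y$ be the constant family of groupoids over $Y$. Put
$$\operatorname{Htp}(G)=(\mathrm{ev}_{1*}-\mathrm{ev}_{0*})\,K_0(J(G\times\mathbb R))\subset K_0(J(G)).$$
This subgroup maps to zero in $K_0^F(G)$.

**Theorem A.** *Let $G$ be any Lie groupoid.*

1. *The group $\operatorname{Def}(G)$ is divisible.*
2. *If $\iota_i:H_i\hookrightarrow G$ are open subgroupoids whose unit spaces cover $M$, then $\operatorname{Def}(G)\subset\sum_i\iota_{i*}\operatorname{Htp}(H_i)$.*
3. *There is a homomorphism $I:K^0(A^*)\to K_0(C_c^\infty(G))$ with $I[\sigma(P)]-\operatorname{ind}P\in\operatorname{Def}(G)$ for every elliptic $P$. It lifts $\operatorname{ind}_a^F$.*

By (1), every homomorphism from $K_0(J(G))$ to a finitely generated or profinite abelian group sends $\operatorname{ind}P$ to an invariant of the symbol class. The lift $I$ is in general not unique. The next theorem says when it is canonical and equals the index.

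**Theorem B.** *Suppose that $G$ is Hausdorff, or that its isotropy groups are discrete. The following are equivalent.*

1. *Every isotropy group of $G$ has compact identity component.*
2. *For every open subgroupoid $H\subset G$, including $H=G$, there is a homomorphism*
$$\operatorname{Ind}_H:K^0(A^*H)\to K_0(C_c^\infty(H))$$
*with $\operatorname{Ind}_H[\sigma(P)]=\operatorname{ind}P$ for every elliptic $P$ on $H$.*
3. *On every open subgroupoid, elliptic operators with the same principal symbol have the same index.*

Condition (1) holds for the holonomy and monodromy groupoids of every foliation. It also holds for every Lie group action with compact or discrete stabilizers, proper or not. In these cases the pairing of $\operatorname{ind}P$ with *any* even cyclic cocycle, continuous or not, depends only on $[\sigma(P)]$.

Necessity comes from the following generalization of Connes' example.

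**Theorem C.** *Let $G$ be Hausdorff. Suppose it has a closed embedded orbit $O$ whose isotropy group is noncompact and has finitely many components. Let $N\ge 6n+3$ be an integer. Let $a$ be a classical operator of order $-N$ with principal symbol $z\,\phi(x)|\xi|^{-N}$, where $z\in\mathbb C\setminus\{0\}$, $0\le\phi\in C_c^\infty(M)$ and $\phi|_O\neq0$. Then $\operatorname{ind}(1+a)\ne0$. Moreover, $\operatorname{Def}(G)$ contains a copy of the additive group $\mathbb C$.*

So for a connected Lie group, the index depends only on the symbol class if and only if the group is compact. On a noncompact one, no finite number of terms of the complete symbol determines the index.

**Theorem D.** *Let $G$ be the holonomy groupoid of a closed foliated manifold embedded in $\mathbb R^{2m}$. Let $\beta\in K_0(C_c^\infty(\mathbb R^{2m}))$ be the Bott class, and let $\operatorname{ind}_t$ be the Connes–Skandalis topological index (recalled in §6). For every longitudinal elliptic operator $P$,*
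$$\operatorname{ind}P\times\beta=\operatorname{ind}_t[\sigma(P)]\qquad\text{in }K_0(C_c^\infty(G\times\mathbb R^{2m})).$$

The weak form $\operatorname{Def}(G)\subset\operatorname{Htp}(G)$ of Theorem A(2) is the expected homotopy argument, and I claim no novelty for it. It does not give Theorem B: §7 exhibits a groupoid with discrete isotropy and $\operatorname{Htp}(G)\neq0$.

The proof of A(2) adapts the fragmentation trick familiar from diffeomorphism groups. The use of entire functions in Theorem C is suggested by Connes' example. Here they are Fredholm determinants of induced representations, and pseudolocality controls their growth.

## 2. Standard facts

For an algebra $R$, let $R^+$ be its unitization.

**The algebraic index** [We, II.2 and III.2]. Let $J$ be an ideal in a unital algebra $R$. Let $p,q$ be idempotent matrices over $R$, and let $u$ be an isomorphism between their images over $R/J$. These data have an index in $K_0(R,J)\cong K_0(J)$, with the following properties.

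* **(K1)** The index is natural, and additive under direct sums and composition. It vanishes if $u$ lifts to an isomorphism over $R$.
* **(K2)** On $GL_k(R/J)$ the index is the boundary map of the exact sequence $K_1(R)\to K_1(R/J)\to K_0(J)$. Elementary matrices lift. So if $\operatorname{ind}u=0$, some stabilization $u\oplus1$ lifts to an invertible matrix over $R$.

**The calculus** [Co1, MP, NWX, LMV]. Fix a metric on $A$ and put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $S^m$ be the symbols of order $m$ and type $(1,0)$ on $A^*$ that are supported over a compact subset of $M$.

Let $\Psi^m$ be the corresponding compactly supported operators. They are smooth families $(a^x)$ of distributional densities on the fibres $G^x=r^{-1}(x)$, conormal at the units, and they multiply by convolution. Set
$$\Sigma^m=\Psi^m/J(G),\qquad \Sigma=\Sigma(G)=\bigcup_m\Sigma^m.$$
The subscript "cl" denotes classical operators. We use three standard properties.

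* **(C1)** There is a linear quantization map $\operatorname{Op}$ sending $S^m$ onto $\Sigma^m$. It is the identity on $C_c^\infty(M)$, and $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\Sigma^{m+m'-1}$ for $a\in S^m$, $b\in S^{m'}$. The principal symbol identifies $\Sigma_{\rm cl}^0/\Sigma_{\rm cl}^{-1}$ with $C_c^\infty(S^*A)$, where $S^*A$ is the cosphere bundle.
* **(C2)** Asymptotic sums exist and are unique in $\Sigma$. Thus formal power series can be evaluated on $M_k(\Sigma^{-\varepsilon})$ for $\varepsilon>0$. In particular $1+M_k(\Sigma^{-\varepsilon})$ consists of units. Series without constant term preserve $M_k(\Sigma_{\rm cl}^{-1})$.
* **(C3)** The complete symbol calculus is local. If $H\rightrightarrows U$ is an open subgroupoid, extension by zero identifies $\Sigma(H)$ with the two-sided ideal of $\Sigma(G)$ given by the symbols supported over compact subsets of $U$.

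On $G\times\mathbb R$ we use the same quantization for every $t$, so $\operatorname{Op}$ commutes with $\mathrm{ev}_t$.

**Elliptic operators.** An elliptic operator of order zero consists of idempotent matrices $p,q$ over $C_c^\infty(M)^+$ and a matrix $P=qPp$ over $(\Psi_{\rm cl}^0)^+$ whose principal symbol is an isomorphism from $p$ to $q$. If $M$ is compact, we also allow classical elliptic operators of any real order between vector bundles. The bundles are then given by idempotent matrices over $C^\infty(M)$. In both cases $P$ is invertible modulo $J(G)$, which defines $\operatorname{ind}P$.

The group $K^0(A^*)$ is the relative $K$-group of $C_0(M)^+\to C_0(S^*A)^+$. It has the following description [Ka, II.2].

* **(K3)** Its elements are triples $(p,q,\alpha)$, where $\alpha:p\to q$ is an isomorphism over $S^*A$. Triples are taken up to isomorphism and addition of *elementary* triples, namely those $(p,p,\alpha)$ with $\alpha$ homotopic to the identity through automorphisms.

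The triples and their isomorphisms may be taken over $C_c^\infty(\cdot)^+$, since these subalgebras are dense and stable under holomorphic calculus.

## 3. Proof of Theorem A

Call the following elements of $GL_k(\Sigma^+)$ **basic units**.

* **Type (a).** The elements $u\in1+M_k(\Sigma^0_{\rm cl})$ with principal symbol $e^f$ for some $f\in M_k(C_c^\infty(S^*A))$.
* **Type (b)**, only when $M$ is compact. The elements $\lambda(p,m)=1-p+p\Lambda^mp$. Here $\Lambda^m=\operatorname{Op}(\langle\xi\rangle^m)$, $p\neq 0$ is an idempotent matrix over $C^\infty(M)$, and $|m|\sup\|p\|\le1/10$.

**Lemma 1.** *The indices of basic units generate $\operatorname{Def}(G)$.*

*Proof.* Let $\mathcal N$ be the subgroup they generate. Units of type (a) and the operators $p\Lambda^mp$ have symbol class zero, so $\mathcal N\subset\operatorname{Def}(G)$.

For a triple $(p,q,\alpha)$, choose an operator $P$ of order zero with symbol $\alpha$, and consider $\operatorname{ind}P$ modulo $\mathcal N$. If $P'$ is another choice, then $1-p+P^{-1}P'$, computed over $\Sigma^+$, has principal symbol $1$. It is therefore of type (a), and the class modulo $\mathcal N$ is independent of $P$. By (K1), this class is additive and invariant under isomorphisms of triples.

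Suppose $(p,p,\alpha)$ is elementary. Let $c\in GL_k(\mathbb C)$ be the scalar part of $\alpha+1-p$. Then $c^{-1}(\alpha+1-p)$ lies in the identity component of the group of invertibles in $1+M_k(C_0(S^*A))$. So it is a finite product of exponentials $e^{f_i}$.

The $f_i$ may be taken smooth and compactly supported. To see this, approximate them by such functions. The remaining factor lies in $1+M_k(C_c^\infty(S^*A))$ and is close to $1$, so it has a smooth compactly supported logarithm.

It follows that $c^{-1}(P+1-p)$ is a product of units of type (a), and $\operatorname{ind}P\in\mathcal N$. By (K3), there is a homomorphism $K^0(A^*)\to K_0(J(G))/\mathcal N$ sending $[\sigma(P)]$ to $\operatorname{ind}P$ for every $P$ of order zero.

If $P$ has order $m$, then $P\,(p\Lambda^{-m/l}p)^l$ has order zero and the same symbol class. For large $l$, its index differs from that of $P$ by $l\operatorname{ind}\lambda(p,-m/l)\in\mathcal N$. So the homomorphism has the same property in all orders, and $\operatorname{Def}(G)\subset\mathcal N$. ∎

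**Proof of A(1).** Let $u$ be a basic unit and $l\geq1$. In type (a), let $v$ be a unit of type (a) with symbol $e^{f/l}$. In type (b), let $v=\lambda(p,m/l)$. In both cases
$$w=v^{-l}u\in1+M_k(\Sigma_{\rm cl}^{-1}).$$
By (C2), the binomial series gives an $l$-th root $w^{1/l}$, which is of type (a). Hence $\operatorname{ind}u=l\,(\operatorname{ind}v+\operatorname{ind}w^{1/l})$. Now apply Lemma 1. ∎

**Proof of A(2).** By (C1), every basic unit can be written as
$$u=1+\operatorname{Op}(e^h-1+b),\qquad h=h_0+h_1\log\langle\xi\rangle,$$
where
$$h_0\in M_k(S^0),\quad h_1\in M_k(C_c^\infty(M)),\quad \sup\|h_1\|\le\tfrac1{10},\quad b\in M_k(S^{-1/2}).$$
In type (a), take $h_1=0$ and $h_0$ with principal part $f$. In type (b), take $h_0=0$ and $h_1=mp$.

For $\psi\in C_c^\infty(M\times\mathbb R)$ with $0\le\psi\le1$, put
$$u[\psi]=1+\operatorname{Op}(e^{\psi h}-1+\psi b)\in M_k(\Sigma(G\times\mathbb R)^+).$$

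*We claim that $u[\psi]$ is invertible.* We have $e^{\|\psi h\|}\le C\langle\xi\rangle^{1/10}$. A derivative of $\psi h$ containing $j$ differentiations in $\xi$ is $O(\langle\xi\rangle^{-j}(1+\log\langle\xi\rangle))$. Iterating Duhamel's formula
$$\partial e^X=\int_0^1e^{sX}(\partial X)e^{(1-s)X}\,ds$$
therefore gives $e^{\pm\psi h}-1\in M_k(S^{1/8})$. By (C1), the products of $u[\psi]$ with $1+\operatorname{Op}(e^{-\psi h}-1)$, in either order, lie in $1+M_k(\Sigma^{-3/8})$. The claim follows from (C2).

Choose finitely many of the subgroupoids, say $H_j\rightrightarrows U_j$ for $1\le j\le l$, and functions $0\le\phi_j\in C_c^\infty(U_j)$. Require $\sum\phi_j\le1$, with equality on the projections to $M$ of the supports of $h$ and $b$. Put $\psi_j=\phi_1+\dots+\phi_j$ and $\psi_0=0$.

Choose $\theta,\kappa\in C_c^\infty(\mathbb R,[0,1])$ with $\theta(0)=0$ and $\theta(1)=\kappa(0)=\kappa(1)=1$. Define
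$$w_j=u[\kappa\psi_{j-1}+\theta\phi_j]\;u[\kappa\psi_{j-1}]^{-1}.$$
The two symbols occurring here differ only over $\operatorname{supp}(\theta\phi_j)$, which is a compact subset of $U_j\times\mathbb R$. By (C3), both $w_j$ and $w_j^{-1}$ are congruent to $1$ modulo the ideal $M_k(\Sigma(H_j\times\mathbb R))$. Thus $w_j\in GL_k(\Sigma(H_j\times\mathbb R)^+)$, and it has an index $y_j\in K_0(J(H_j\times\mathbb R))$.

We have $\mathrm{ev}_0w_j=1$, and the product $\mathrm{ev}_1(w_l\cdots w_1)$ telescopes to $u$. By (K1),
$$\operatorname{ind}u=\sum_j\iota_{j*}(\mathrm{ev}_{1*}-\mathrm{ev}_{0*})\,y_j.$$
Lemma 1 finishes the proof. ∎

**Proof of A(3).** A divisible subgroup of an abelian group is a direct summand. So the canonical homomorphism $K^0(A^*)\to K_0(J(G))/\operatorname{Def}(G)$ lifts to a homomorphism $I$.

By A(2) with the single subgroupoid $G$, the group $\operatorname{Def}(G)$ maps to zero in $K_0^F(G)$. Hence $I[\sigma(P)]$ and $\operatorname{ind}P$ have the same image there, namely $\operatorname{ind}_a^F[\sigma(P)]$. ∎

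## 4. Compact isotropy

**Lemma 2.** *If $H$ is Hausdorff and proper, then $\operatorname{Htp}(H)=0$.*

*Proof.* This is the standard spectral invariance argument, which we include for completeness. Let $e$ be an idempotent matrix over $J(H\times\mathbb R)^+$, with scalar part $e_\infty$. There is a compact set $C$ of units such that every $e_t-e_\infty$ is supported in $H_C^C=r^{-1}(C)\cap s^{-1}(C)$. This set is compact by properness.

The smooth matrix functions supported in $H_C^C$ form a Fréchet algebra $\mathcal B$ under convolution, with increasing $C^l$ norms $\|\cdot\|_l$. The Leibniz rule gives $\|f*g\|_0\le c_0\|f\|_0\|g\|_0$ and
$$\|f*g\|_l\le c_l\big(\|f\|_l\|g\|_{l-1}+\|f\|_{l-1}\|g\|_l\big)\qquad(l\ge1).$$
So the limits $\rho_l(f)=\lim_j\|f^j\|_l^{1/j}$ exist and are finite. Applying the inequality to $f^j*f^j$ gives $\rho_l^2\le\rho_l\rho_{l-1}$. Hence $\rho_l(f)\le c_0\|f\|_0$ for all $l$. By the Neumann series, $1+f$ is invertible in $\mathcal B^+$ whenever $c_0\|f\|_0<1$.

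For $t'$ near $t$, the element $v=1+(2e_t-1)(e_{t'}-e_t)$ is therefore invertible. It satisfies $e_tv=ve_{t'}$. So the class $[e_t]$ is locally constant in $t$, hence constant. ∎

**Lemma 3.** *Let $x\in M$, and let $K$ be the identity component of the isotropy group $G_x^x$.*

1. *There is an open subgroupoid in which $x$ has isotropy group $K$ and a closed embedded orbit.*
2. *Suppose that $K$ is trivial, or that $K$ is compact and $G$ is Hausdorff. Then $x$ is a unit of a Hausdorff proper open subgroupoid.*

*Proof.* Choose sections $X_1,\dots,X_k$ of $A$ whose anchors at $x$ form a basis of the tangent space to the orbit. Choose a submanifold $T\ni x$ with complementary tangent space.

For $y\in T$ and $v$ in a small ball $D\subset\mathbb R^k$, let $\gamma(v,y)\in s^{-1}(y)$ be the time-one flow of the right-invariant field $\sum v_iX_i$, started at the unit $1_y$. After shrinking $D$ and $T$, the map $r\circ\gamma$ is a diffeomorphism from $D\times T$ onto an open set $U$. In particular $T$ is transverse to the orbits, so $G_T^T$ is a Lie groupoid. The map
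$$(v,g,v')\longmapsto\gamma(v,r(g))\;g\;\gamma(v',s(g))^{-1}$$
is an isomorphism $D\times G_T^T\times D\to G_U^U$. The left side is the product of $G_T^T$ with the pair groupoid of $D$.

Let $L\subset G_T^T$ be the open subgroupoid formed by the components of the units in the source fibres. These fibres have dimension $n-k=\dim K$. So the source fibre $L_x$ equals $K$. In $D\times L\times D$, the point $x$ therefore has orbit $D\times\{x\}$ and isotropy group $K$. This proves (1).

If $K$ is trivial, then $L=T$, and $D\times T\times D$ is Hausdorff and proper.

Now let $K$ be compact and $G$ Hausdorff. The submersion $s:L\to T$ is a product near its compact fibre $K$. That is, some open neighbourhood $W$ of $K$ is a trivial bundle with fibre $K$ over an open set $T_1\ni x$. Each fibre $W_y$ is nonempty, open and compact in the connected manifold $L_y$. So $W_y=L_y$, and $s:L\to T$ is proper over $T_1$.

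Consequently $T_2=\{y\in T_1:r(L_y)\subset T_1\}$ is an open $L$-invariant neighbourhood of $x$. The groupoid $L|_{T_2}$ has proper source map. Hence $D\times L|_{T_2}\times D$ is proper. ∎

**Proof of Theorem B, (1)⇒(2)⇒(3).** Condition (1) and the standing hypothesis pass to open subgroupoids, so it suffices to treat $H=G$. By Lemma 3(2), $M$ is covered by unit spaces of Hausdorff proper open subgroupoids. Theorem A(2) and Lemma 2 give $\operatorname{Def}(G)=0$, which is (2). Clearly (2) implies (3). ∎

The homomorphism $\operatorname{Ind}_H$ is unique because every class is a symbol class. It commutes with inclusions of open subgroupoids, by (K1) applied to operators of order zero.

## 5. Noncompact isotropy

### 5.1 A family of induced representations

**Lemma 4.** *A noncompact Lie group $\Gamma$ with finitely many components has a closed subgroup $B$ such that $\Gamma/B$ is compact and there is a surjective Lie homomorphism $\chi:B\to\mathbb R$.*

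*Proof.* We may replace $\Gamma$ by any closed cocompact subgroup, which is again noncompact. So assume $\Gamma$ is connected, with radical $R$.

Suppose $\Gamma/R$ is noncompact. By Weyl's theorem its adjoint group $S$ is noncompact. In the Iwasawa decomposition $S=K_SA_SN_S$, the group $K_S$ is compact and $A_S\ne1$. Let $B$ be the preimage of $A_SN_S$, and map it onto $A_S$ and then onto $\mathbb R$.

Otherwise replace $\Gamma$ by $R$, so that $\Gamma$ is connected and solvable. The closure $\Gamma'$ of its commutator subgroup is connected and has smaller derived length. If the connected abelian group $\Gamma/\Gamma'$ is noncompact, it maps onto $\mathbb R$. If it is compact, replace $\Gamma$ by $\Gamma'$ and use induction on the derived length. ∎

Now assume the hypotheses of Theorem C. Fix $x\in O$, put $\Gamma=G_x^x$, and choose $B$ and $\chi$ as in Lemma 4. The source fibre $E=s^{-1}(x)$ is a principal $\Gamma$-bundle over $O$. Put
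$$X=E/B,\qquad Y=E/\ker\chi,\qquad d=\dim X\le n-1.$$
The map $\mu:X\to M$ induced by $r$ is proper, because $\Gamma/B$ is compact and $O$ is closed and embedded.

The principal $\mathbb R$-bundle $Y\to X$ is trivial. Fix a trivialization $Y=X\times\mathbb R$, with coordinate $t$ on $\mathbb R$, and fix a smooth positive density $dy$ on $X$.

The groupoid $G$ acts on $Y$, commuting with translations in $t$. For $y\in X$ define
$$F_y:G^{\mu(y)}\to X\times\mathbb R,\qquad F_y(g)=g^{-1}\cdot(y,0).$$
This is a submersion. Indeed, if $e\in E$ lies over $(y,0)$, then $F_y$ is the diffeomorphism $g\mapsto g^{-1}e$ onto $E$, followed by the projection to $Y$.

Operators on $G$ act on $C^\infty(Y)$ by convolution. For each $\zeta\in\mathbb C$, this action preserves the space of functions $f(y)e^{i\zeta t}$. We obtain representations $\pi_\zeta$ on $C^\infty(X)$:
$$\pi_\zeta(a)f(y)=\iint k_a(y,y',t)\,e^{i\zeta t}f(y')\,dy'\,dt,\qquad k_a(y,\cdot,\cdot)\,dy'\,dt=(F_y)_*\,a^{\mu(y)}.$$

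Since $\mu$ is proper, $k_a$ has compact support. It is obtained from $a$ by integration along the fibres of a submersion, so it is $C^l$ whenever $a$ is $C^l$. In particular:

* if $a\in J(G)$, then $k_a$ is smooth;
* if $a\in\Psi^{-N}$, then $k_a$ is $C^{N-n-1}$.

We need an estimate for the singular values $s_1\ge s_2\ge\cdots$ of integral operators on $L^2(X)$. Suppose $T$ has kernel $\kappa$ supported in a fixed compact set $X_0\times X_0$. Then for every integer $q\ge1$,
$$s_j(T)\le C_q\,\|\kappa\|_{C^{2nq}}\;j^{-2q}.\tag{5.1}$$
For $d>0$, embed a neighbourhood of $X_0$ in a closed Riemannian $d$-manifold with Laplacian $\Delta\geq0$, and write
$$T=(1+\Delta)^{-nq}\cdot(1+\Delta)^{nq}T.$$
The second factor has norm $O(\|\kappa\|_{C^{2nq}})$. By Weyl's law, the first has singular values $O(j^{-2nq/d})$. For $d=0$, the operator $T$ is a matrix of fixed size and (5.1) is clear.

Let $\|\cdot\|_1$ denote the trace norm. By (5.1) with $q=1$, the map $\zeta\mapsto\pi_\zeta(a)$ is entire in trace norm for $a\in\Psi^{-N}$. Integrating by parts in $t$ gives, for real $\zeta\to\pm\infty$,
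$$\|\pi_\zeta(a)\|_1=O(|\zeta|^{-(N-3n-1)})\quad(a\in\Psi^{-N}),\qquad \|\pi_\zeta(b)\|_1=O(|\zeta|^{-\infty})\quad(b\in J(G)).\tag{5.2}$$
All of this extends to matrices.

### 5.2 The determinant of an invertible operator

We use the following standard facts about trace class operators [Si, Chapters 1 and 3]. The Fredholm determinant $\det(1+T)$ is holomorphic in $T$, and it is nonzero when $1+T$ is invertible. Moreover,
$$|\det(1+T)|\le\prod_j(1+s_j(T)),\qquad s_{2j-1}(T'+T'')\le s_j(T')+s_j(T''),$$
$$\det(1+T)=1+\operatorname{Tr}T+O(\|T\|_1^2)\quad\text{as }\|T\|_1\to0.\tag{5.3}$$

**Lemma 5.** *Let $a\in M_k(\Psi^{-N})$, and suppose $1+a\in GL_k((\Psi^{-N})^+)$. Then $\det(1+\pi_\zeta(a))=1$ for every $\zeta\in\mathbb C$.*

*Proof.* The function $\delta(\zeta)=\det(1+\pi_\zeta(a))$ is entire and has no zeros. Write $\delta=e^g$ with $g$ entire.

Fix $\varepsilon>0$. The distribution $a$ is smooth away from the units, and the function $t\circ F_y$ vanishes at the unit. Since $\mu$ is proper, a cutoff near the units gives a decomposition $a=a'+a''$ with these properties:

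* $a'\in M_k(\Psi^{-N})$, and $k_{a'}$ is supported in $|t|\le\varepsilon$;
* $a''\in M_k(J(G))$, and $k_{a''}$ is supported in $|t|\le R$ for some $R$.

Choose an integer $q\ge\max(1,R/\varepsilon)$. By (5.1), with constants independent of $j$ and $\zeta$,
$$s_j(\pi_\zeta(a'))\le C\,e^{\varepsilon|\zeta|}j^{-2},\qquad s_j(\pi_\zeta(a''))\le C\,e^{R|\zeta|}j^{-2q}.$$
For $\alpha,\beta\ge0$ we have $\log(1+\alpha+\beta)\le\alpha+q\beta^{1/q}$. Therefore
$$\operatorname{Re}g(\zeta)\le\sum_j\log\big(1+s_j(\pi_\zeta(a))\big)\le2\sum_j\Big(s_j(\pi_\zeta(a'))+q\,s_j(\pi_\zeta(a''))^{1/q}\Big)\le C_\varepsilon e^{\varepsilon|\zeta|}.$$
The Borel–Carathéodory inequality now gives $|g(\zeta)|\le C'_\varepsilon e^{2\varepsilon|\zeta|}$. Since $\varepsilon$ is arbitrary, $g$ has exponential type zero.

By (5.2), $\delta(\zeta)\to1$ at both ends of the real axis. By continuity, $g$ tends at each end to an element of $2\pi i\mathbb Z$. So $g$ is bounded on $\mathbb R$.

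An entire function of exponential type zero that is bounded on $\mathbb R$ is constant, by the Phragmén–Lindelöf principle [Bo, §6.2]. Hence $\delta$ is constant, and the constant is $1$. ∎

### 5.3 The trace

**Lemma 6.** *For $a$ as in Theorem C there is $c>0$ such that, as $\zeta\to+\infty$,*
$$\operatorname{Tr}\pi_\zeta(a)=zc\,\zeta^{d-N}+O(\zeta^{d-N-1}).$$

*Proof.* The operator is trace class and has a continuous compactly supported kernel. So
$$\operatorname{Tr}\pi_\zeta(a)=\int_X\int_{\mathbb R}k_a(y,y,t)\,e^{i\zeta t}\,dt\,dy.$$
Only a compact set of points $y$ contributes.

Since $F_y$ is a submersion, we can cover this set by finitely many charts with the following property. For $y$ in the chart there are coordinates
$$(v,t,w)\in\mathbb R^d\times\mathbb R\times\mathbb R^{n-d-1}$$
on $G^{\mu(y)}$, centred at the unit and depending smoothly on $y$, in which $F_y(v,t,w)=(y+v,t)$. By (5.2) we may change $a$ by an element of $J(G)$. So we may assume that each $a^{\mu(y)}$ is supported in these coordinate neighbourhoods.

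Put
$$\alpha(y;\eta,\tau,\omega)=\big\langle a^{\mu(y)},\,e^{i(v\cdot\eta+t\tau+w\cdot\omega)}\big\rangle.$$
By coordinate invariance of the principal symbol, $\alpha$ is a classical symbol of order $-N$ with leading term $z\,\phi(\mu(y))\,|(\eta,\tau,\omega)|_y^{-N}$. Here $|\cdot|_y$ is the norm of $A^*_{\mu(y)}$ in the dual coordinates.

The Fourier transform of $(F_y)_*a^{\mu(y)}$ in the variables $(v,t)$ is $\alpha(y;\eta,\tau,0)$. Invert it in $v$ and set $v=0$. The trace density, relative to Lebesgue measure in the chart, is then
$$(2\pi)^{-d}\int_{\mathbb R^d}\alpha(y;\eta,\zeta,0)\,d\eta.$$
Rescaling $\eta$ by $\zeta$ shows that this equals
$$z\,\zeta^{d-N}\,\phi(\mu(y))\,(2\pi)^{-d}\int_{\mathbb R^d}|(\eta,1,0)|_y^{-N}\,d\eta+O(\zeta^{d-N-1}),$$
locally uniformly in $y$. Integrate over $X$ using a partition of unity. The resulting constant $c$ is positive, because $\phi\circ\mu$ is nonnegative and not identically zero. ∎

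### 5.4 Conclusion

**Proof of Theorem C.** By (C2), $1+a$ is invertible in $(\Psi^{-N})^+/J(G)$. Suppose its index is zero. By (K2) there is an invertible matrix $1+\tilde a$ over $(\Psi^{-N})^+$ with
$$\tilde a=(a\oplus0)+b,\qquad b\in M_k(J(G)).$$
Lemma 5 gives $\det(1+\pi_\zeta(\tilde a))=1$. By (5.3) and (5.2), as $\zeta\to+\infty$,
$$\operatorname{Tr}\pi_\zeta(a)=\operatorname{Tr}\pi_\zeta(\tilde a)+O(\zeta^{-\infty})=O(\zeta^{-2(N-3n-1)}).$$
Since $N\ge6n+3$, we have $2(N-3n-1)>N\geq N-d$. This contradicts Lemma 6. So $\operatorname{ind}(1+a)\neq0$.

Finally, by (C2), the map $w\mapsto\exp(wa)$ is a homomorphism from $\mathbb C$ to $1+\Sigma_{\rm cl}^{-N}$. Composing with the index gives a homomorphism $\mathbb C\to\operatorname{Def}(G)$. For $w\ne0$, the operator $\exp(wa)-1$ has principal symbol $wz\phi|\xi|^{-N}$, so the result just proved applies to it. Hence this homomorphism is injective. ∎

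**Proof of Theorem B, (3)⇒(1).** Suppose some isotropy group has noncompact identity component. That group is not discrete, so $G$ is Hausdorff by hypothesis. Lemma 3(1) gives an open subgroupoid to which Theorem C applies. On it, the operators $1$ and $1+a$ have the same principal symbol and different indices. ∎

## 6. The longitudinal index theorem

Let $(V,F)$ be a closed foliated manifold with holonomy groupoid $G$. For every manifold $Y$, the groupoid $G\times Y$ has discrete isotropy, so Theorem B applies to it.

**Lemma 7.** *For $\xi\in K^0(F^*)$ we have $\operatorname{Ind}_{G\times\mathbb R^{2m}}(\xi\times\beta)=\operatorname{Ind}_G(\xi)\times\beta$.*

*Proof.* Let $S=\mathbb R^{2m}\cup\{\infty\}$ be the sphere. Write $\xi=[\sigma(P)]$, and let $e$ be an idempotent matrix over $C^\infty(S)$. The operator $P\otimes e$ on $G\times S$ is elliptic, with symbol class $\xi\times[e]$ and index $\operatorname{ind}P\times[e]$.

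So the product formula holds on $G\times S$ for every class in $K^0(S)$. By naturality for open subgroupoids, the two sides of the lemma have the same image in $K_0(J(G\times S))$. It remains to show that
$$K_0(J(G\times\mathbb R^{2m}))\to K_0(J(G\times S))$$
is injective.

Let $y$ be in the kernel. Represent it by idempotents whose nonscalar parts vanish outside $G\times D$, for some closed ball $D$. Choose a smooth map $\varphi:S\to S$ that is the identity on $D$, satisfies $\varphi^{-1}(D)=D$, and is equal to $\infty$ near $\infty$. Pullback by $\varphi$ is an algebra homomorphism
$$J(G\times S)\to J':=J(G\times\mathbb R^{2m})\oplus(J(G)\otimes1),$$
where $J'$ is regarded as a subalgebra of $J(G\times S)$. It fixes the idempotents representing $y$. Hence $y$ maps to zero in $K_0(J')$.

The algebra $J'$ is a split extension of $J(G)$ by $J(G\times\mathbb R^{2m})$, and $K_0$ is split exact. So $y=0$. ∎

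We recall the topological index from [CS], in the form given in [CR1, §6.1]. The embedding $V\subset\mathbb R^{2m}$ determines:

* a transversal $T$ in $V\times\mathbb R^{2m}$, diffeomorphic to the normal bundle of $F$ in $\mathbb R^{2m}$;
* a vector bundle $\nu\to T$;
* an open embedding $j$ of the groupoid $H=\nu\times_T\nu$ in $G\times\mathbb R^{2m}$, for which extension by zero $j_!:K^0(A^*H)\to K^0(F^*\times\mathbb R^{2m})$ is an isomorphism.

Let $\vartheta:K^0(T)\to K^0(A^*H)$ be the Thom isomorphism. Let $\mathcal M:K^0(T)=K_0(C_c^\infty(T))\to K_0(J(H))$ be the Morita map. Before any quotient or completion, the topological index is
$$\operatorname{ind}_t(\xi)=j_*\,\mathcal M\,\vartheta^{-1}j_!^{-1}(\xi\times\beta)\ \in K_0(J(G\times\mathbb R^{2m})).$$

**Proof of Theorem D.** We use two known facts about the proper groupoid $H$ ([CR1, Proposition 6.1 and its proof], [DLN, Theorem 6.2]). The map $K_0(J(H))\to K_0(C_r^*(H))$ is an isomorphism. Under this isomorphism, the $C^*$-analytic index of $H$ is $\mathcal M\vartheta^{-1}$.

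Hence $\operatorname{Ind}_H=\mathcal M\vartheta^{-1}$. For $\xi=[\sigma(P)]$, naturality, Lemma 7 and Theorem B give
$$\operatorname{ind}_t(\xi)=j_*\operatorname{Ind}_H\big(j_!^{-1}(\xi\times\beta)\big)=\operatorname{Ind}_{G\times\mathbb R^{2m}}(\xi\times\beta)=\operatorname{Ind}_G(\xi)\times\beta=\operatorname{ind}P\times\beta.\qquad∎$$

## 7. The quotient loses information

The following example shows that $K_0(J(G))\to K_0^F(G)$ can fail to be injective for groupoids satisfying the conditions of Theorem B.

Let $Z\subset\mathbb R^2$ be the union of two externally tangent circles. Form the non-Hausdorff étale groupoid $G_1$ from the bundle of groups $\mathbb R^2\times\mathbb Z/2$ by collapsing the fibres outside $Z$. The map $(f_0,f_1)\mapsto(f_0+f_1,(f_0-f_1)|_Z)$ gives
$$J(G_1)\cong C_c^\infty(\mathbb R^2)\times C^\infty(Z),$$
where $C^\infty(Z)$ is the algebra of restrictions of smooth functions. Let $G$ be the product of $G_1$ with the group $\mathbb Z$. Then $R=C^\infty(Z)[t^{\pm1}]$ is a direct factor of $J(G)$.

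Smooth functions on the two circles glue to an element of $C^\infty(Z)$ exactly when their first jets agree at the point of tangency. So $R$ is the fibre product of two copies of $C^\infty(S^1)[t^{\pm1}]$ over $\mathbb C[\epsilon,t^{\pm1}]/(\epsilon^2)$.

Milnor patching [We, I.2–I.3] along the unit $1+\lambda\epsilon t$ gives an invertible module $L$ over the polynomial ring $R[\lambda]$. Its specialization $L_0$ is free. Its specialization $L_1$ is not: the units of $C^\infty(S^1)[t^{\pm1}]$ are monomials in $t$, and $1+\epsilon t$ is not a product of monomials. Taking determinants gives $[L_1]-[R]\ne0$ in $K_0(R)$.

The class $[L]-[R[\lambda]]$ lies in $K_0(\lambda R[\lambda])$. Substitute for $\lambda$ a function $\theta\in C_c^\infty(\mathbb R)$ with $\theta(0)=0$ and $\theta(1)=1$. This shows that $[L_1]-[R]\in\operatorname{Htp}(G)$. Thus $\operatorname{Htp}(G)\neq0$, although $\operatorname{Def}(G)=0$.

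**What remains open.** Theorem B characterizes factorization for $G$ together with its open subgroupoids. Theorems B and C also settle it for $G$ alone when $G$ is Hausdorff, its orbits are closed and embedded, and its isotropy groups have finitely many components. In that case $\operatorname{Def}(G)=0$ exactly when all isotropy groups are compact. I do not have a criterion for $\operatorname{Def}(G)=0$ for a single arbitrary groupoid.

## References

* **[Bo]** R. P. Boas, *Entire Functions*, Academic Press, 1954.
* **[CR1]** P. Carrillo Rouse, *Compactly supported analytic indices for Lie groupoids*, arXiv:0803.2060.
* **[CR2]** P. Carrillo Rouse, *Higher localized analytic indices and strict deformation quantization*, arXiv:0810.4480.
* **[Co1]** A. Connes, *Sur la théorie non commutative de l'intégration*, Lecture Notes in Math. 725, Springer, 1979.
* **[Co2]** A. Connes, *Noncommutative Geometry*, Academic Press, 1994.
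* **[CM]** A. Connes, H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990).
* **[CS]** A. Connes, G. Skandalis, *The longitudinal index theorem for foliations*, Publ. RIMS 20 (1984), 1139–1183.
* **[CT]** J. Cuntz, A. Thom, *Algebraic K-theory and locally convex algebras*, arXiv:math/0503417.
* **[DLN]** C. Debord, J.-M. Lescure, V. Nistor, *Groupoids and an index theorem for conical pseudo-manifolds*, J. Reine Angew. Math. 628 (2009).
* **[Ka]** M. Karoubi, *K-Theory: An Introduction*, Springer, 1978.
* **[LMV]** J.-M. Lescure, D. Manchon, S. Vassout, *About the convolution of distributions on groupoids*, J. Noncommut. Geom. 11 (2017).
* **[MP]** B. Monthubert, F. Pierrot, *Indice analytique et groupoïdes de Lie*, C. R. Acad. Sci. Paris 325 (1997).
* **[NWX]** V. Nistor, A. Weinstein, P. Xu, *Pseudodifferential operators on differential groupoids*, Pacific J. Math. 189 (1999).
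* **[Pe]** D. Perrot, *Local index theory for certain Fourier integral operators on Lie groupoids*, arXiv:1401.0225.
* **[PPT]** M. J. Pflaum, H. Posthuma, X. Tang, *The localized longitudinal index theorem for Lie groupoids and the van Est map*, arXiv:1112.4857.
* **[Si]** B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
* **[We]** C. Weibel, *The K-book*, AMS, 2013.
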